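# Nonlinearity and relaxation: asymptotic stability of solitons in cubic lattices, and its failure in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fundamental solitons of the cubic discrete nonlinear Schrödinger equation are known as stable modes. The question considered here is whether a perturbed soliton relaxes to a stationary one. In one dimension, it is proved that relaxation fails for all frequencies $\omega\le-2$. Arbitrarily close to the soliton there are exact two-frequency breathers, in which it is bound to a small pinned satellite. The boundary $\omega=-2$ is sharp for nonresonant breathers. In all dimensions $d\ge2$, strongly localized solitons do relax, the perturbation being emitted as a free wave. This holds for small perturbations in $\ell^2$ if $d\ge3$, and in $\ell^p$ with $p<4/3$ if $d=2$. The same conclusion is obtained for strong single-site inputs, and for solitary vortices under perturbations which keep their symmetry. No spectral hypotheses or numerical data are used.

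## I. Introduction: stability of discrete solitons, and relaxation of perturbed ones

Light in arrays of Kerr waveguides and condensates in deep optical lattices are described, in the tight-binding approximation, by the discrete nonlinear Schrödinger (DNLS) equation on $\mathbb Z^d$,

$$i\dot\psi=H\psi-|\psi|^2\psi,\qquad (H\psi)_x=-\tfrac12\sum_{|y-x|=1}(\psi_y-\psi_x).\tag{1}$$

It conserves the norm $N=\sum_x|\psi_x|^2$, so that its $\ell^2$ solutions are global. Linear waves have frequencies $E(k)=\sum_j(1-\cos k_j)$, which fill the band $[0,2d]$. Solitons are localized states $e^{-i\omega t}Q$ with

$$(H+\Omega)Q=|Q|^2Q,\qquad \Omega\equiv-\omega>0.\tag{2}$$

Their stability is a central topic of the review by Malomed [1], whose scaling is adopted here. According to the variational and numerical findings collected there, all onsite-centered (OC) solitons are stable in one dimension (1D). In 2D, fundamental solitons are stable at $\Omega\gtrsim0.50$, and solitons with vorticity $S=1$ [2] at $\Omega\gtrsim1.23$. Rigorous results include existence and spectral stability near the anti-continuum limit [3,4], and orbital stability of the set of ground states [5].

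These statements do not determine the final state of a perturbed soliton. A soliton is *asymptotically stable* if every solution which starts close to it satisfies

$$\big\|\psi(t)-e^{i\theta(t)}Q_+-e^{-itH}\psi_+\big\|_{\ell^2}\to0\quad\text{as }t\to+\infty,\tag{3}$$

with a nearby soliton $Q_+$ and some $\psi_+\in\ell^2$. The weaker *local* asymptotic stability only requires $e^{-i\theta(t)}\psi_x(t)$ to converge at each site.

Earlier proofs of (3) concern 1D lattices with high-order nonlinearities. Small states bound to an external potential were treated for septic and higher powers in [6,7], and for powers above $6.5$ in [8]. Following work by Bambusi on oscillator chains [9], Maeda and Yoneda [10] treated large solitons of the uniform septic chain, and suggested that their strategy should extend to higher dimensions. On the negative side, suitable external potentials support non-decaying oscillations [11,12], as do the two-soliton solutions [13] of the integrable continuum equation. Two-frequency breathers of (1) were constructed near the anti-continuum limit in [14], but that construction does not bring them arbitrarily close to a given soliton.

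The objective of this paper is to treat the uniform cubic lattice itself. Section II gives the negative answer in 1D (Theorem 1), and Section III gives the positive one for $d\ge2$ (Theorem 2). Together they imply the following statement.

> For $1<p<4/3$ and large $|\omega|$, the OC soliton of Eq. (1) is asymptotically stable against small $\ell^p$ perturbations if and only if $d\ge2$.

Below, $\|\cdot\|_p$ is the $\ell^p$ norm. The scalar product $\langle u,v\rangle$ is antilinear in $u$, and $(u,v)=\operatorname{Re}\langle u,v\rangle$. We write $\langle t\rangle=1+|t|$, and $a\lesssim b$ for $a\le Cb$.

## II. One-dimensional (1D) solitons

### A. Fundamental states

A real soliton is called *nondegenerate* if $L_+=H+\Omega-3Q^2$ is invertible in $\ell^2$. We need this property also for very broad solitons, which are pinned by an exponentially weak Peierls–Nabarro potential. It is derived from positivity in Fourier space, an approach used for continuum solitary waves by Albert [15].

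**Lemma 1.** *For $d=1$ and every $\Omega>0$, Eq. (2) has a positive, even, nondegenerate solution $Q$. It is peaked at $n=0$ and maximizes $\|u\|_4^4/\langle u,(H+\Omega)u\rangle^2$. As $\Omega\to0$, one has $\|Q\|_p\to0$ for every $p>1$.*

*Proof. Existence.* Let $\hat u(k)=\sum_nu_ne^{-ikn}$, and let all convolutions use the measure $dk/2\pi$. Call a function on the circle or on the line *bell-shaped* if it is even, nonnegative and nonincreasing in $|k|$. Such a function is a superposition of indicators of centered intervals, so convolution preserves this class.

Replace $\hat u$ by the symmetric decreasing rearrangement of $|\hat u|$. This does not increase $\int(\Omega+1-\cos k)|\hat u|^2$. It does not decrease $\|u\|_4^2=\|\hat u*\hat u\|_{L^2}$, because $\int f_1\,(f_2*f_3)$ does not decrease when three nonnegative functions on the circle are rearranged [16].

Hence there is a maximizing sequence with $\langle u,(H+\Omega)u\rangle=1$ and bell-shaped $\hat u$. Its terms obey $\hat u(k)\le C|k|^{-1/2}$. By Helly's theorem and dominated convergence, a subsequence of the transforms converges almost everywhere and in $L^{4/3}$. The Hausdorff–Young inequality gives convergence in $\ell^4$, and Fatou's lemma shows that the limit is a maximizer.

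A positive multiple $Q$ of the limit solves (2). It is real and even, with $Q_0=\max|Q_n|$. The sequence $|Q|$ is a maximizer too, so it solves (2) and has no zeros. A change of sign would make its quotient strictly larger than that of $Q$. Therefore $Q>0$. Since $Q$ decays exponentially, $\hat Q$ is analytic, and hence positive on $(-\pi,\pi)$.

*Smallness.* The reciprocal of the maximum equals $\langle Q,(H+\Omega)Q\rangle=\|Q\|_4^4$. For small $\Omega$, the trial function $e^{-\sqrt\Omega|n|}$ bounds it by $C\Omega^{3/2}$. Thus $\|Q\|_2\lesssim\Omega^{1/4}$. Summing (2) over $n$ gives

$$\Omega\|Q\|_1=\|Q\|_3^3\le\|Q\|_2\|Q\|_4^2\lesssim\Omega .$$

Interpolation yields $\|Q\|_p\to0$ for $p>1$.

*Nondegeneracy.* On transforms of odd sequences, $L_+$ acts for $0<k<\pi$ as

$$(\hat L_+f)(k)=(\Omega+1-\cos k)f(k)-\frac3{2\pi}\int_0^\pi[g(k-k')-g(k+k')]f(k')\,dk',$$

where $g=\hat Q*\hat Q$. The bracket is nonnegative, as $g$ is bell-shaped.

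Let $F$ equal $\hat Q$ on $[-\pi,\pi]$ and vanish on the rest of the line, and set $G=F*F*F$. This function is bell-shaped, and it is positive exactly on $(-3\pi,3\pi)$. On the line, $3F*F*(kF)=kG$. Equation (2) gives $\sum_jG(k+2\pi j)=(\Omega+1-\cos k)\hat Q$. Periodizing the first identity and using the second, we obtain for $f=k\hat Q(k)>0$

$$\hat L_+f=2\pi\,[G(2\pi-k)-G(2\pi+k)]\ge0,\qquad 0<k<\pi .\tag{4}$$

The inequality is strict near $k=\pi$.

Suppose that the bottom $e$ of the odd spectrum of $L_+$ is nonpositive. The essential spectrum starts at $\Omega$, so $e$ is an eigenvalue. By the sign of the kernel, its eigenfunction $\eta(k)$ may be taken nonnegative on $(0,\pi)$. It is analytic, and hence positive almost everywhere. Then $e\int\eta f=\int\eta\,\hat L_+f>0$, a contradiction.

Thus $L_+$ is positive definite on odd sequences. It is then positive definite on all sequences vanishing at $n=0$, as the two half-lines decouple for them. On the other hand, $\langle Q,L_+Q\rangle=-2\|Q\|_4^4<0$. A zero mode would span, together with $Q$, a plane on which $L_+\le0$. That plane contains a nonzero sequence vanishing at $n=0$, which is impossible. ∎

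### B. Bound states of a soliton and a small satellite

A *two-frequency breather* is a nonstationary solution $\psi(t)=e^{-i\omega_1t}u(\lambda t)$, where $\lambda>0$ and $u$ is a $2\pi$-periodic function with values in $\ell^2$. It is *nonresonant* if no combination frequency $\omega_1+j\lambda$, $j\in\mathbb Z$, lies in the band $[0,2]$. This forces $\lambda>2$.

**Theorem 1.** *Let $Q$ be a positive nondegenerate 1D soliton with frequency $\omega<0$, such as the ground state of Lemma 1.*

*(a) Let $\omega\le-2$. For any $p>1$ and $\varepsilon>0$ there is a nonresonant two-frequency breather with*

$$\sup_t\|\psi(t)-e^{-i\omega_1t}Q\|_p<\varepsilon ,$$

*such that $\psi_D(t)\overline{\psi_0(t)}$ is periodic and nonconstant for some site $D$. Hence $Q$ is not asymptotically stable in $\ell^p$, even locally. This part holds for every real nondegenerate soliton, with the origin chosen so that $Q_0\ne0$.*

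*(b) Let $-2<\omega<0$. Then there is $\varepsilon>0$ such that no nonresonant two-frequency breather satisfies $\sup_t\inf_\theta\|\psi(t)-e^{i\theta}Q\|_2\le\varepsilon$.*

*Proof of (a).* If $\Omega=2$, the implicit function theorem makes $Q$ an $\ell^1$ limit of real nondegenerate solitons with $\Omega>2$. So we may assume $\Omega>2$.

Take $0<\mu<(\Omega-2)/4$, let $\tilde Q$ be the soliton of Lemma 1 with frequency $-\mu$, and set $\lambda=\Omega-\mu$. We use the standard gluing of distant nondegenerate pulses, but place the two pulses in different temporal harmonics. Look for

$$\psi_n(t)=\sum_{j\in\mathbb Z}u_{j,n}\,e^{i(\Omega-j\lambda)t},\qquad u\in Y=\ell^1(\mathbb Z^2;\mathbb R).$$

Equation (1) becomes

$$\Phi(u)\equiv u-\mathcal G\mathcal N(u)=0,\qquad \mathcal G=\bigoplus_j(H+\Omega-j\lambda)^{-1},\qquad \mathcal N(u)_j=\sum_{j_1-j_2+j_3=j}u_{j_1}u_{j_2}u_{j_3}.\tag{5}$$

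The cubic map $\mathcal N$ is bounded in $Y$. The frequencies $j\lambda-\Omega$ lie below the band for $j\le1$ and above it for $j\ge2$. Their distance $\Delta_j$ from the band equals $\mu$ for $j=1$, is at least $(\Omega-2)/2$ for $j\neq1$, and grows linearly with $|j|$.

The operator $H-1$ has norm one in $\ell^1$. Expanding in its powers shows that the $j$-th block of $\mathcal G$ has norm at most $1/\Delta_j$. It also shows that $\mathcal G$ is a norm limit of operators of finite range in $n$. In particular, solutions of (5) obey $\sum_j|j|\,\|u_j\|_1<\infty$, so they give classical solutions of (1).

Equation (5) has two exact solutions. The first, $a$, has the single harmonic $a_{0,n}=Q_n$. The second, $a^D$, has the single harmonic $a^D_{1,n}=\tilde Q_{n-D}$. The operators $K=\mathcal G\mathcal N'(a)$ and $K_D=\mathcal G\mathcal N'(a^D)$ are compact, being norm limits of their truncations in $j$ and $n$. We claim that $1-K$ and $1-K_D$ are injective, hence invertible, for all small $\mu$ outside a countable set.

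First, $(\mathcal N'(a)v)_j=Q^2(2v_j+v_{-j})$. If $v=Kv$, then $L_+v_0=0$, so $v_0=0$. For $j\ge1$,

$$\begin{pmatrix}H+\Omega-2Q^2&-Q^2\\ Q^2&-(H+\Omega-2Q^2)\end{pmatrix}\begin{pmatrix}v_j\\ v_{-j}\end{pmatrix}=j\lambda\begin{pmatrix}v_j\\ v_{-j}\end{pmatrix}.$$

This matrix operator does not depend on $\mu$. By the analytic Fredholm theorem, it has at most countably many eigenvalues outside $\pm[\Omega,\Omega+2]$. All the numbers $j\lambda$ lie outside these intervals, since $0<\lambda<\Omega$ and $2\lambda>\Omega+2$. Therefore $v=0$, except possibly for countably many $\mu$.

Second, $(\mathcal N'(a^0)v)_j=\tilde Q^2(2v_j+v_{2-j})$. If $v=K_0v$, then $v_1=0$, because $\tilde Q$ is nondegenerate. On the invariant subspace $v_1=0$ we have $\|K_0\|\le6\|\tilde Q\|_\infty^2/(\Omega-2)$, which is less than one for small $\mu$. The operators $K_D$ are translates of $K_0$, so the claim follows.

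Fix such a $\mu$ with $\|\tilde Q\|_p<\varepsilon/2$, and let $D\to\infty$. The two pulses separate, hence

$$\|\Phi(a+a^D)\|\to0,\qquad \|KK_D\|\to0,\qquad \Phi'(a+a^D)=(1-K)(1-K_D)+o(1).$$

The inverse of $\Phi'(a+a^D)$ is thus bounded uniformly for large $D$. Since $\Phi'$ is Lipschitz on bounded sets, the map $u\mapsto u-\Phi'(a+a^D)^{-1}\Phi(u)$ is a contraction on a small ball around $a+a^D$. Its fixed point gives an exact solution

$$\psi_n(t)=e^{i\Omega t}Q_n+e^{i\mu t}\tilde Q_{n-D}+o(1),\tag{6}$$

where the remainder tends to zero in $\ell^1$, uniformly in $t$. Finally, the periodic function $\psi_D\overline{\psi_0}=Q_0\tilde Q_0e^{-i\lambda t}+o(1)$ is nonconstant for large $D$. ∎

### C. Sharpness of the boundary $\omega=-2$

*Proof of (b).* Suppose that such a breather exists for a small $\varepsilon$. The optimal phase is $\theta(t)=\arg\langle Q,\psi(t)\rangle$, and Eq. (1) gives $\dot\theta=\Omega+O(\varepsilon)$. The function $\dot\theta$ has period $2\pi/\lambda<\pi$. Its mean $\Omega_1=\Omega+O(\varepsilon)$ belongs to $-\omega_1+\lambda\mathbb Z$. After a constant phase rotation, we may therefore write

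$$\psi=e^{i\Omega_1t}u(\lambda t),\qquad u(s)=\sum_ju_je^{-ijs},\qquad \sup_s\|u(s)-Q\|_2\lesssim\varepsilon .$$

Since $\lambda>2>\Omega_1$, nonresonance implies $\lambda>\Omega_1+2$.

Split $u=u_0+u_++u_-$ according to the sign of $j$. Take the real scalar product of the equations $(H+\Omega_1-j\lambda)u_j=(|u|^2u)_j$ with $u_--u_+$, averaging over $s$. This gives

$$(2\Omega_1+2)\|u_-\|^2+(\lambda-\Omega_1-2)\|u_+\|^2\le\big(u_--u_+,\ |u|^2u-|u_0|^2u_0\big).\tag{7}$$

Write the last difference as $M(u_-+u_+)$, where $M$ is the real Hessian of $|u|^4/4$, averaged over the segment from $u_0$ to $u$. It is symmetric and nonnegative, so the right-hand side of (7) is at most $(u_-,Mu_-)$.

Further, $Mv=2Q^2v+Q^2\bar v+O(\varepsilon|v|)$, and $u_-^2$ has zero mean in $s$. Hence

$$(u_-,Mu_-)\le(2\|Q\|_\infty^2+C\varepsilon)\|u_-\|^2 .$$

Equation (2), taken at the maximum of the positive sequence $Q$, shows that $\|Q\|_\infty^2<\Omega+1$. For small $\varepsilon$, inequality (7) then forces $u_\pm=0$. Thus $\psi$ is stationary, a contradiction. ∎

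## III. Two-dimensional (2D) and higher-dimensional solitons, and solitary vortices

### A. Strongly localized states

For $d\ge2$, solitons exist only above a threshold norm [5], so small satellites are not available. Two species of modes are treated together. Each is specified by a space $\mathcal H$, invariant under (1), and by a unit vector $\phi$ whose support is called the core.

- *Fundamental solitons:* $\mathcal H=\ell^2(\mathbb Z^d)$, $\phi$ is the indicator of the origin, and $\kappa=1$.
- *OC vortices with $S=1$:* $d=2$, $\mathcal H=\{\psi\in\ell^2:\psi_{-n,m}=i\psi_{m,n}\}$, and $\kappa=1/4$. The vector $\phi\in\mathcal H$ is supported on the four neighbors of the origin, with $\phi_{1,0}=1/2$.

Let $X\subset\mathcal H$ consist of the fields vanishing on the core, and let $P$ be the orthogonal projection of $\ell^2$ onto $X$. Then $h=PH|_X$ is the Dirichlet operator, whose 1D counterpart underlies [9,10]. In both cases

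$$\mathcal H=\mathbb C\phi\oplus X,\qquad |\phi|^2\phi=\kappa\phi,\qquad H\phi=d\phi-b,$$

where $b\in X$ has finite support.

The field $Q_A=A\phi+q$, with $A>0$ and $q\in X$, solves (2) if

$$\Omega=\kappa A^2-d+(b,q)/A,\qquad(\Omega+h)q-Ab-|q|^2q=0 .\tag{8}$$

The remaining condition, $\operatorname{Im}\langle b,q\rangle=0$, follows from the second equation. With $\epsilon=1/A$ and $q=\epsilon y$, system (8) reads

$$[\kappa+\epsilon^2(h-d)+\epsilon^4(b,y)]\,y-\epsilon^4|y|^2y=b .$$

The implicit function theorem, in the norm $\|e^{2|x|}y\|_2$, gives a smooth solution $y=b/\kappa+O(\epsilon^2)$ near $\epsilon=0$. This is the usual branch issuing from the anti-continuum limit [3].

For $d=1$, the fundamental soliton $Q_A$ is real, and $L_+/\Omega\to1-3\phi^2$ in operator norm as $A\to\infty$. It is thus nondegenerate, and Theorem 1(a) applies to it. For $d\ge2$ the outcome is the opposite.

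**Theorem 2.** *Let $1\le p<4/3$ if $d=2$, and $1\le p\le2$ if $d\ge3$. There are $A_0,\delta_0,C>0$ with the following property. If $A_*\ge A_0$, $\psi(0)\in\mathcal H$, and*

$$\delta\equiv\|\psi(0)-Q_{A_*}\|_p\le\delta_0,$$

*then (3) holds with $Q_+=Q_{A_+}$ and $|A_+-A_*|+\|\psi_+\|_2\le C\delta$. For $d=2$, in addition,*

$$\|\psi(t)-e^{i\theta(t)}Q_{A_+}\|_\infty\le C\delta\langle t\rangle^{-1/2}.$$

The proof occupies the next three subsections. Its general scheme is the modulation method [17], and all constants are independent of large $A$.

Put $\|u\|_\pm=\|e^{\pm|x|}u\|_2$. A real-linear operator is called *local* if it is bounded from the norm $\|\cdot\|_-$ to the norm $\|\cdot\|_+$. Local operators are bounded in every $\ell^p$. They form a Banach algebra, which is stable under multiplication by $h$ on either side. The projection $P$ is bounded in every $\ell^p$ and in both weighted norms.

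### B. Elimination of the core

Write $\psi=e^{i\theta}(\rho\phi+w)$ with $\rho>0$ and $w\in X$. Equation (1) gives

$$\dot\theta=\kappa\rho^2-d+(b,w)/\rho,\qquad i\dot w=(\dot\theta+h)w-\rho b-|w|^2w .$$

Define $A(t)$ and $r=w-q(A)$ by the condition

$$\rho^2=A^2-2\,(q(A),r).$$

For large $\rho$ and $\|w\|_2\le1$, the derivative of the right-hand side with respect to $A$, at fixed $w$, is $2A+O(A^{-2})$. Hence $A$ is a smooth, uniformly Lipschitz function of $\rho$ and $w$. The condition is equivalent to

$$N=\|Q_A\|_2^2+\|r\|_2^2 .\tag{9}$$

Let $\sigma=\dot\theta-\Omega(A)$. Up to errors $O(\|r\|_-^2)$,

$$\rho-A=-\frac{(q,r)}A,\qquad \sigma=-2\kappa(q,r)+\frac{(b,r)}A+\frac{(b,q)(q,r)}{A^3}.$$

Subtracting (8) from the equation for $w$, we find

$$i\dot r=(\Omega+\sigma+h+V)r-|r|^2r-i\dot A\,\partial_Aq+F,\qquad\|F\|_+\lesssim\|r\|_\infty\|r\|_-,\tag{10}$$

where

$$Vr=\Big[\frac{(b,q)}{A^3}-2\kappa\Big](q,r)q+\frac{(b,r)q+(q,r)b}A-2|q|^2r-q^2\bar r .$$

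The operator $V$ is local and symmetric with respect to $(\cdot,\cdot)$. It depends smoothly on $\epsilon$ and vanishes at $\epsilon=0$. Differentiating (9), and using (10) and $\partial_A\|Q_A\|_2^2=2A+O(A^{-3})$, gives

$$|\dot A|\lesssim\|r\|_-^2 .\tag{11}$$

The antilinear part of $V$ is removed exactly by a Bogoliubov transformation.

**Lemma 2.** *For large $A$ there are a real-linear operator $T$ and a complex-linear self-adjoint operator $W$ on $X$ such that*

$$-i(\Omega+h+V)\,T=T\,[-i(\Omega+h+W)].$$

*The operators $T-1$ and $W$ are local, with norms $O(1/A)$ and with bounded derivatives in $A$.*

*Proof.* Split $V=V_1+V_2$ into its complex-linear and antilinear parts, both of which are symmetric. Consider the Riccati equation

$$2\Omega B+(h+V_1)B+B(h+V_1)+V_2+BV_2B=0$$

in the space of symmetric antilinear local operators. After multiplication by $\epsilon^2$, it reduces to $2\kappa B=0$ at $\epsilon=0$. So it has a solution which is smooth in $\epsilon$ and vanishes at $\epsilon=0$.

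With the complex-linear operator $M=\Omega+h+V_1+V_2B$, the equation says that

$$(\Omega+h+V)(1+B)=(1-B)M .$$

Multiplying on the left by $1+B$ shows that $(1-B^2)M$ is symmetric. Define $Z=(1-B^2)^{1/2}$ by the power series. Then $ZMZ^{-1}$ is complex-linear and self-adjoint. Set $T=(1+B)Z^{-1}$ and $W=ZMZ^{-1}-\Omega-h$. The required identity follows from $iB=-Bi$, and the bounds follow from smoothness in $\epsilon$. ∎

Now put $v=e^{i\theta}T(A)^{-1}r$. The factor $e^{i\theta}$ removes the scalar term $\Omega+\sigma=\dot\theta$ from (10). Applying $T^{-1}$ to the terms $\sigma r$ and $|r|^2r$ creates only localized errors, because $T^{\pm1}-1$ are local. Using $|\sigma|\lesssim\|r\|_-\lesssim\|r\|_\infty$ and (11), we arrive at

$$i\dot v=[h+W(A)]v-|v|^2v+f,\qquad\|f\|_+\lesssim\|v\|_\infty\|v\|_-,\tag{12}$$

$$\|\psi-e^{i\theta}Q_A-v\|_+\lesssim\|v\|_- .\tag{13}$$

Since $W$ is self-adjoint, the norm of $v$ changes only at the cubic order:

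$$\Big|\frac d{dt}\|v\|_2^2\Big|\lesssim\|v\|_\infty\|v\|_-^2 .\tag{14}$$

Also, $\|r\|_2^2=\|v\|_2^2+O(\|v\|_-^2)$. Thus (9) gives, for $t\le\tau$,

$$|A(t)-A(\tau)|\lesssim\|v(t)\|_-^2+\|v(\tau)\|_-^2+\int_t^\tau\|v\|_\infty\|v\|_-^2\,ds .\tag{15}$$

This bound is stronger than the integral of (11), and the gain is needed in 2D.

### C. Linear waves scattered by the core

#### 1. Free waves

The kernel of $e^{-itH}$ is $K_t(x)=e^{-idt}\prod_ji^{x_j}J_{x_j}(t)$. For $t\ge0$, the Bessel functions satisfy [18]

$$|J_n(t)|\lesssim\langle t\rangle^{-1/4}\big(\langle t\rangle^{1/3}+\big|t-|n|\big|\big)^{-1/4},\qquad\sum_nJ_n^2(t)=1 .$$

Let $\|\cdot\|_*$ denote the operator norm from $\|\cdot\|_+$ to $\|\cdot\|_-$. The first bound implies $\|e^{-itH}\|_*\lesssim\langle t\rangle^{-d/2}$.

Write $\lessapprox$ for inequalities which hold up to a constant times a fixed power of $\ln(2+t)$. The same bounds give $\int_0^tJ_n^2\,ds\lessapprox1$ uniformly in $n$. Splitting the sum at $|n|=2t$, they also give $\sum_nJ_n^4\lessapprox\langle t\rangle^{-1}$. Hence, for $d=2$,

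$$\|K_t\|_\infty\lesssim\langle t\rangle^{-2/3},\qquad\|K_t\|_4\lessapprox\langle t\rangle^{-1/2},\qquad\sup_x\int_0^t|K_s(x)|\,ds\lessapprox1 .\tag{16}$$

Expanding the square and using $\|e^{-itH}\|_*\lesssim\langle t\rangle^{-1}$, we also get, for any interval $I$,

$$\Big\|\int_Ie^{isH}g(s)\,ds\Big\|_2^2\lesssim\ln(2+|I|)\int_I\|g\|_+^2\,ds .\tag{17}$$

#### 2. The resolvent

Let $L=h+W(A)$ with a fixed large $A$. Set $R(z)=(H-z)^{-1}$ and $\mathcal R(z)=(L-z)^{-1}P$. Only the region $\mathcal D=\{|\operatorname{Re}z|\le2d+2,\ 0<\operatorname{Im}z\le1\}$ of the upper half-plane needs attention, as the rest is separated from the spectrum.

**Lemma 3.** *In $\mathcal D$, one has $\|\mathcal R(z)\|_*\lesssim1$ for $d\ge3$, and $\|\mathcal R(z)\|_*\lesssim\ln(2+1/\operatorname{Im}z)$ for $d=2$.*

*Proof. The free resolvent.* We have $R(z)=i\int_0^\infty e^{izt}e^{-itH}dt$. For $d\ge3$ it is therefore bounded and continuous up to the real axis in the norm $\|\cdot\|_*$. For $d=2$ and $t\ge1$, the stationary-phase expansion of the Bessel functions gives

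$$K_t(m,n)=\frac{-i+[(-1)^m+(-1)^n]e^{-2it}+i(-1)^{m+n}e^{-4it}}{2\pi t}+O\Big(\frac{(1+|m|+|n|)^C}{t^2}\Big).$$

Let $s_1=(-1)^m$ and $s_2=(-1)^n$, and write $[u]=u\langle u,\cdot\rangle$. We obtain the known threshold structure (cf. [19]),

$$R(z)=\frac1{2\pi}\Big\{\Lambda(z)[1]+i\Lambda(z-2)\big([s_1]+[s_2]\big)-\Lambda(z-4)[s_1s_2]\Big\}+R_{\rm reg}(z).\tag{18}$$

Here $\Lambda(\zeta)=\int_1^\infty e^{i\zeta t}dt/t=-\ln|\zeta|+O(1)$ on bounded sets, and $R_{\rm reg}$ is bounded and continuous up to the axis. Since $\Lambda'=-e^{i\zeta}/\zeta$, differentiation gives

$$\|R(z)^2\|_*=\|R'(z)\|_*\lesssim\sum_{j=0}^2|z-2j|^{-1}+\ln(2+1/\operatorname{Im}z).\tag{19}$$

Vortex fields are odd under $x\to-x$, so the singular terms of (18) vanish on them.

*The Dirichlet resolvent.* On $X$,

$$R_D\equiv(h-z)^{-1}=R-\frac{R\phi\,\langle\phi,R\,\cdot\rangle}{g(z)},\qquad g(z)=\langle\phi,R\phi\rangle=\int\frac{|\hat\phi(k)|^2}{E(k)-z}\frac{dk}{(2\pi)^d}.\tag{20}$$

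We claim that $|g|$ is bounded below in $\mathcal D$. Off the band, $g$ is continuous and nonzero. Each interior energy is attained at a point $k_1=\dots=k_d\in(0,\pi)$, where $\nabla E\ne0$ and $\hat\phi\ne0$. Near such an energy the spectral density, and hence $\operatorname{Im}g$, is bounded below. At the band edges, $|g|\to\infty$ for the fundamental 2D core, by (18). In the other cases $g$ is continuous at the edges, and is nonzero because its integrand has a fixed sign. Compactness proves the claim.

Thus $R_D$ is bounded, except possibly for the fundamental 2D core near $z=0,2,4$. Near each of these points, (18) has the form $R=c\Lambda\Pi+O(1)$ with $\Pi\ge0$ and $\langle\phi,\Pi\phi\rangle>0$. Then (20) gives

$$R_D=c\Lambda\Big(\Pi-\frac{[\Pi\phi]}{\langle\phi,\Pi\phi\rangle}\Big)+O(1).$$

At the edges $\Pi$ has rank one, and the singularity cancels. At the band center one singular term survives:

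$$R_D=-\frac i{4\pi}\ln|z-2|\;[s_1-s_2]+O(1).$$

This term is anti-Hermitian. In all cases, therefore, the decomposition $R_D=R_1+iR_2$ into self-adjoint parts has $\|R_1\|_*\lesssim1$. The operator $R_2$ is nonnegative and obeys the bound stated in the lemma.

*The perturbation.* Let $u=\mathcal Rf$ with $f\in X$, and put $y=f-Wu$, so that $u=R_Dy$. Since $W$ is self-adjoint,

$$\langle y,R_2y\rangle=\operatorname{Im}\langle y,u\rangle=\operatorname{Im}\langle f,u\rangle\le\|f\|_+\|u\|_- .$$

The Cauchy–Schwarz inequality for the form $R_2$ now gives

$$\|u\|_-\le C\big(\|f\|_++A^{-1}\|u\|_-\big)+\big(\|R_2\|_*\|f\|_+\|u\|_-\big)^{1/2}.$$

For large $A$ this implies $\|u\|_-\lesssim(1+\|R_2\|_*)\|f\|_+$. ∎

On $X$ we have $L=H+U$, with the local operator $U=(\phi\langle b,\cdot\rangle+W)P$. This relation and its adjoint give

$$\mathcal R=R(P-U\mathcal R)=(P-\mathcal RU^*)R,\tag{21}$$

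$$e^{-itL}P=e^{-itH}P-i\int_0^te^{-i(t-s)H}Ue^{-isL}P\,ds,\tag{22}$$

$$e^{-itL}P=Pe^{-itH}-i\int_0^te^{-i(t-s)L}U^*e^{-isH}\,ds .\tag{23}$$

#### 3. Dispersion in 2D

Weighted decay for 2D lattice potentials was proved in [19,20]. Reference [20] also obtains $\ell^1\to\ell^\infty$ decay for finitely supported potentials with regular thresholds, by a splitting of time convolutions similar to the one below. Our operator is not a potential perturbation, and its band center is not assumed to be regular. We also need an $\ell^4$ bound. The usefulness of intermediate exponents for low-order nonlinearities was shown in [21].

**Lemma 4.** *For $d=2$ and $10/9\le p<4/3$,*

$$\|e^{-itL}Pf\|_\infty\lessapprox\langle t\rangle^{-2/(3p)}\|f\|_p,\qquad\|e^{-itL}Pf\|_{3p}\lessapprox\langle t\rangle^{-4/(9p)}\|f\|_p .$$

*Proof.* It suffices to take $t\ge1$. By the residue theorem,

$$e^{-itL}P=-\frac1{2\pi t}\int_{\operatorname{Im}z=1/t}e^{-izt}\,\mathcal R(z)^2\,dz .$$

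By (21), $\mathcal R^2=(P-\mathcal RU^*)R^2(P-U\mathcal R)$. In $\mathcal D$ we use Lemma 3 and (19), and elsewhere $\|\mathcal R^2\|\lesssim|z|^{-2}$. The result is

$$\|e^{-itL}P\|_*\lessapprox\langle t\rangle^{-1}.\tag{24}$$

Let $\|f\|_1=1$ and $u(t)=e^{-itL}Pf$. By (16), the function $\|e^{-itH}f\|_-$ is $O(\langle t\rangle^{-2/3})$, and its integral over $[0,t]$ is $\lessapprox1$. Insert this and (24) in (23), and split the convolution at $t/2$. This gives

$$\|u(t)\|_-\lessapprox\langle t\rangle^{-2/3},\qquad\int_0^t\|u\|_-\,ds\lessapprox1 .\tag{25}$$

Now use (22). By (16) and (25), the free term and the integral over $[0,t/2]$ are $\lessapprox t^{-2/3}$ in $\ell^\infty$ and $\lessapprox t^{-1/2}$ in $\ell^4$.

On $[t/2,t]$ the source obeys $\|Uu\|_+\lessapprox t^{-2/3}$. Its contribution is $\lessapprox t^{-2/3}$ in $\ell^\infty$, by the last bound in (16), and $\lessapprox t^{-1/3}$ in $\ell^2$, by (17). Hence it is $\lessapprox t^{-1/2}$ in $\ell^4$.

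The same bounds hold for negative times. We have therefore proved

$$\|e^{-itL}P\|_{\ell^a\to\ell^c}\lessapprox\langle t\rangle^{-\frac23(\frac1a-\frac1c)}$$

at $(1/a,1/c)=(1,0)$ and $(1,1/4)$. Duality gives it at $(3/4,0)$, and unitarity at $(1/2,1/2)$. The Riesz–Thorin theorem extends it to the convex hull of these four points. For the stated $p$, the hull contains $(1/p,0)$ and $(1/p,1/(3p))$. ∎

### D. Decay of the radiation

We now complete the proof of Theorem 2. Initially, $|A(0)-A_*|+\|v(0)\|_p\lesssim\delta$. By (9), the variables of Subsection B stay well defined as long as $\|v\|_2$ is small. On an interval $[0,\tau]$, set $L=h+W(A(\tau))$ and rewrite (12) as

$$i\dot v=Lv-|v|^2v+f_1,\qquad f_1=f+[W(A(t))-W(A(\tau))]v .\tag{26}$$

*The case $d=2$.* The $\ell^p$ norms decrease with $p$, so we may assume $p\ge10/9$. Since $p<4/3$, one can choose

$$\frac12<\beta<\frac2{3p},\qquad\frac13<\gamma<\frac4{9p}.$$

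Define

$$\mathcal M(\tau)=\sup_{0\le t\le\tau}\big(\|v\|_2+\langle t\rangle^\beta\|v\|_\infty+\langle t\rangle^\gamma\|v\|_{3p}\big).$$

While $\mathcal M$ is small, (15) gives $|A(t)-A(\tau)|\lesssim\mathcal M^2\langle t\rangle^{1-3\beta}$. Therefore

$$\big\||v|^2v\big\|_p+\|f_1\|_p\lesssim\mathcal M^2\langle t\rangle^{-\nu},\qquad\nu=\min\{3\gamma,\,2\beta,\,4\beta-1\}>1 .$$

Duhamel's formula and Lemma 4 yield $\mathcal M\lesssim\delta+\mathcal M^2$, uniformly in $\tau$. By continuity, $\mathcal M\lesssim\delta$ for all times if $\delta_0$ is small.

It follows that $A(t)$ has a limit $A_+$, with $|A(t)-A_+|\lesssim\delta^2\langle t\rangle^{1-3\beta}$. Together with (13), this proves the stated $\ell^\infty$ decay.

Next, regard (12) as the free equation with source $-|v|^2v+(Uv+f)$. The cubic term belongs to $L^1_t\ell^2$. By (17), the other term changes $e^{itH}v$ by at most $C\delta(1+k)^{1/2}2^{k(1/2-\beta)}$ in $\ell^2$ on any subinterval of $[2^k,2^{k+1}]$. These numbers are summable. Hence $e^{itH}v\to\psi_+$ in $\ell^2$, and (13) gives (3).

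*The case $d\ge3$.* Kato's smoothing theorem [22] states that a uniform weighted resolvent bound implies the corresponding $L^2$ bound in time. By Lemma 3, it gives

$$\int\|e^{-itL}Pu\|_-^2\,dt\lesssim\|u\|_2^2,$$

and likewise for $H$. By Plancherel's theorem, the retarded propagator of $L$ maps $L^2_t\ell^2_+$ to $L^2_t\ell^2_-$. Hence the $L^2_t\ell^2_-$ norm of $v$ is bounded by a constant times

$$\|v(0)\|_2+\big\||v|^2v\big\|_{L^1_t\ell^2}+\|f_1\|_{L^2_t\ell^2_+}.\tag{27}$$

The free flow obeys the Strichartz estimate $\|e^{-itH}u\|_{L^3_t\ell^6}\lesssim\|u\|_2$ for $d\ge3$ [23]. Regard (26) as the free equation with the additional source $Uv\in L^2_t\ell^2_+$. The dual smoothing estimate shows that (27) bounds $\|v\|_{L^\infty_t\ell^2}$. Combined with the Strichartz estimate and the Christ–Kiselev lemma [24], which applies because $2<3$, it shows that (27) bounds $\|v\|_{L^3_t\ell^6}$ too.

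Let $\mathcal M$ be the sum of these three norms of $v$ on $[0,\tau]$. The cubic term in (27) is at most $\mathcal M^3$. By (12) and (15), the last term is $O(\mathcal M^2)$. Thus $\mathcal M\lesssim\delta+\mathcal M^2$, and again $\mathcal M\lesssim\delta$ for all times.

The source of the free equation now belongs to $L^1_t\ell^2+L^2_t\ell^2_+$, so $e^{itH}v\to\psi_+$ in $\ell^2$. This implies $\|v\|_-\to0$. Then (15) gives $A(t)\to A_+$, and (13) gives (3). ∎

### E. Self-trapping of a single-site input

Discrete solitons are often excited by launching all the power into one site. Energy arguments show when a localized part must survive [25], but do not show that it becomes stationary.

**Corollary.** *Let $d\ge2$, and let $\psi(0)$ equal $A$ at one site and vanish elsewhere. For large $A$, the solution splits as in (3) into a fundamental soliton and a free wave, and the emitted norm is*

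$$\|\psi_+\|_2^2=\frac d{2A^2}+O(A^{-3}).$$

*Proof.* Here $\psi(0)=Q_A-q$ with $q=b/A+O(A^{-3})$, so Theorem 2 applies with $\delta=O(1/A)$. Lemma 2 gives $v(0)=-b/A+O(A^{-2})$. By (14) and the bounds of Subsection D, $\|\psi_+\|_2^2=\|v(0)\|_2^2+O(\delta^3)$. Finally, $\|b\|_2^2=d/2$. ∎

## IV. Conclusion

### A. Summary of the paper

Stable solitons of the cubic DNLS equation respond to perturbations differently in one and in several dimensions. In 1D, the lattice pins solitons of arbitrarily small norm. A soliton with $\omega\le-2$ can bind such a satellite without emitting radiation, and therefore need not relax. For $d\ge2$, a strongly localized soliton emits a small perturbation as a free wave and settles on a nearby member of its family. The admissible size of the perturbation does not depend on the soliton's amplitude.

### B. Topics not included in the paper

Theorem 1 does not decide asymptotic stability in 1D for $-2<\omega<0$, where it only excludes nonresonant breathers. It also leaves open perturbations which are small in $\ell^1$ or in weighted norms.

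Theorem 2 requires a large amplitude, and no numerical value of $A_0$ is given. Extending it to the whole stability region quoted in [1] would require an analysis of internal modes. General $\ell^2$ perturbations in 2D are not covered.

For vortices, only symmetric perturbations were considered. Other perturbations excite modes of negative energy, which may cause a slow nonlinear instability [26].
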